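\documentclass[twoside,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}

\title{A direct proof of the rigidity of curve graphs of infinite-type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that every isomorphism between the curve graphs of two infinite-type surfaces comes from a homeomorphism. Earlier proofs deduce this from the rigidity theorem for finite-type surfaces. Ours uses no rigidity theorem.
\end{abstract}

\section{Introduction}

The curve graph $\C(S)$ records which curves on a surface $S$ can be made disjoint. When $S$ has infinite type, meaning that $\pi_1(S)$ is not finitely generated, this information determines the surface and its homeomorphisms. The purpose of this note is a simpler proof of that fact.

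\begin{theorem}\label{THM:Main}
Suppose that $S$ and $S'$ are connected orientable surfaces of infinite type without boundary. For every simplicial isomorphism $\phi:\C(S)\to\C(S')$ there is a homeomorphism $h:S\to S'$ that induces $\phi$.
\end{theorem}

The extended mapping class group acts faithfully on $\C(S)$ by \cite[Corollary 1.2]{Alexander}, so the case $S=S'$ gives:

\begin{theorem}
For $S$ as above, the natural homomorphism ${\rm Mod}^*(S)\to{\rm Aut}(\C(S))$ is bijective.
\end{theorem}

Hern\'andez Hern\'andez and Valdez \cite{HV} treated surfaces whose ends all carry genus. Theorem \ref{THM:Main} itself is due to Hern\'andez Hern\'andez, Morales and Valdez \cite{HMV} and, independently, to Bavard, Dowdall and Rafi \cite{BDR}, whose proof is the shortest we know. Both papers exhaust $S$ by finite-type subsurfaces and apply a rigidity theorem to each: that of Shackleton \cite{Shack} in the first paper, and that of Ivanov, Korkmaz and Luo \cite{Ivanov,Korkmaz,Luo} in the second.

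The deduction in \cite{BDR} takes only a page, because the finite-type theorem does the work. Luo's proof of that theorem, for example, uses Harer's computation of the homotopy type of the curve complex. It recognises the topological types of curves and the pairs of curves that meet once or twice, and runs an induction from the five-holed sphere and the two-holed torus.

The \textbf{main contribution} of this note is that none of this is needed in infinite type. Next to a finite-type subsurface $Y$ there is enough room to close up \emph{any} two disjoint arcs of $Y$ into disjoint curves. Consequently $\C(S)$ contains a description of an arc graph of $Y$ (Proposition \ref{PROP:Arcs}). Three disjoint arcs bound a triangle precisely when no curve crosses exactly one of them (Lemma \ref{LEM:Triangles}), so $\phi$ can be realised one triangle at a time. There are no cases according to genus, ends or types of curves. We quote only the classification of surfaces and textbook facts on isotopies of curves and arcs \cite[Chapters 1--3]{FM}.

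Those two statements are the steps we believe to be new; the rest has precedents. Passing from curves to arcs, and then to triangulations and flips, is Ivanov's strategy \cite{Ivanov}. The proof of Theorem \ref{THM:Local} follows the scheme used for arc complexes by Irmak and McCarthy \cite{IM}, and for loops at one point by Schaffer-Cohen \cite{SC}. Lemma \ref{LEM:Flips} and the surgery that proves it are Hatcher's \cite{Hatcher}. The first part of Lemma \ref{LEM:Domains} is in \cite[Lemma 1]{Ivanov} and \cite[Lemma 3.1]{BDR}, and the final passage to the limit is that of \cite{HMV,BDR}.

\textbf{Reader's guide.} Section \ref{SEC:Prelim} collects elementary facts about arcs. Section \ref{SEC:Top} shows that $\phi$ acts on arcs and preserves triangles. Section \ref{SEC:Proof} builds the homeomorphism.

\section{Preliminaries}\label{SEC:Prelim}

A \emph{curve} is the isotopy class of a simple closed curve that bounds neither a disc nor a once-punctured disc. Two curves or arcs \emph{miss} each other if they have disjoint representatives, and \emph{cross} otherwise. In particular, a curve misses itself.

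\begin{definition}[\sc Curve graph]
The graph $\C(S)$ has a vertex for each curve of $S$ and an edge for each pair of distinct curves that miss each other.
\end{definition}

It follows from the classification of surfaces \cite{Richards} that $S$ and $S'$ are locally finite unions of pairs of pants, some of whose cuffs may be punctures. Fix such decompositions. Make every pair of pants hyperbolic, with cusps at the punctures and geodesic cuffs of length one, and represent curves by geodesics. A \emph{multicurve} is a finite set $B$ of disjoint curves. For a component $Y$ of $S\setminus B$, we identify $\C(Y)$ with the subgraph of $\C(S)$ spanned by the geodesics lying in $Y$.

\begin{definition}[\sc Admissible triple]
A triple $(B,Y,c)$ is \emph{admissible} if $B$ is a multicurve, $Y$ is a finite-type component of $S\setminus B$ containing two disjoint curves, and $c\in B$ has $Y$ on one side and an infinite-type component of $S\setminus B$ on the other.
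\end{definition}

For the rest of this section fix an admissible triple. Then $\chi(Y)\leq-2$, and $c$ defines one puncture of the open surface $Y$, which we also call $c$.

\begin{definition}[\sc Arc graph]
An \emph{arc} is the isotopy class of a simple arc in $Y$ that has both ends at $c$ and does not cut off a disc. The graph $\A(Y,c)$ has a vertex for each arc and an edge for each pair of distinct arcs that miss each other.
\end{definition}

If $\alpha$ is an arc, or any curve of $S$, we write
\[
\alpha^\perp=\{x\in\C(Y): x\text{ misses }\alpha\}.
\]

A \emph{triangulation} is a maximal set $T$ of disjoint arcs. It cuts $Y$ into triangles and once-punctured monogons, because any other region would contain a further arc. A triangle never has a repeated side, since gluing two of its sides would create a M\"obius band or a puncture at which only one end of an arc arrives. As $\chi(Y)\neq-1$, two different triangles cannot have the same three sides, and no arc lies between two monogons. Deleting an arc $e$ from $T$ therefore leaves a quadrilateral or a once-punctured bigon, and exactly one arc $e^*\neq e$ completes $T\setminus\{e\}$ to a triangulation. Replacing $e$ by $e^*$ is a \emph{flip}.

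We include the proof of the next lemma so that nothing is left in a reference.

\begin{lemma}[Hatcher]\label{LEM:Flips}
Given a triangulation $T$, every arc $\alpha$ belongs to a triangulation obtained from $T$ by finitely many flips.
\end{lemma}

\begin{proof}
Call a set $\sigma$ of disjoint arcs \emph{filling} if it cuts $Y$ into polygons and once-punctured polygons. The triangulations containing a filling set are connected by flips. Indeed, in a polygon one can flip to the fan at a given corner. In a punctured polygon, the loop around the puncture cuts off a polygon, and a flip in a punctured bigon moves this loop to the next corner.

Start with $\sigma=T$, in minimal position with $\alpha$. If $\alpha$ crosses $\sigma$, follow $\alpha$ from one end until it first meets an arc $e\in\sigma$. Turning left or right along $e$ gives two arcs that miss $\sigma$ and bound a triangle with $e$. Add them to $\sigma$, and then delete $e$. The deletion merges that triangle with a different region, so the new set is filling. It lies in a common triangulation with the old one, and it meets $\alpha$ fewer times. Repeat until $\alpha$ misses $\sigma$.
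\end{proof}

\begin{lemma}\label{LEM:Determine}
\begin{enumerate}
\item[(a)] If $\alpha$ and $\beta$ are arcs and $\alpha^\perp\subseteq\beta^\perp$, then $\alpha=\beta$.
\item[(b)] Two curves of $Y$ that miss the same arcs are equal.
\item[(c)] A homeomorphism of $Y$ that fixes the puncture $c$ and every curve is isotopic to the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A regular neighbourhood of $c\cup\alpha$ in $Y\cup c$ is a pair of pants. Each of its two cuffs other than $c$ either belongs to $\alpha^\perp$ or surrounds another puncture. So $\beta$ can be isotoped into this pair of pants, where $\alpha$ is the only arc from $c$ to $c$.

(b) Let $x$ and $y$ be the curves. Triangulate the component of $Y\setminus x$ containing the puncture $c$ by arcs based at $c$. These arcs miss $x$, hence $y$. As they cut that component into triangles and punctured monogons, either $y=x$ or $x$ separates $y$ from $c$. The same holds with $x$ and $y$ exchanged, and two disjoint curves cannot each separate the other from $c$.

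(c) By (a) the homeomorphism fixes every arc, so after an isotopy it preserves each arc of a triangulation. It then preserves each triangle together with each of its sides, and so it preserves the direction of each arc. Isotope it to the identity on the arcs, and apply Alexander's trick to the triangles and monogons.
\end{proof}

\section{Topological properties preserved by isomorphisms}\label{SEC:Top}

From now on $\phi:\C(S)\to\C(S')$ is an isomorphism. Thus $\phi$ and $\phi^{-1}$ preserve crossing.

\begin{lemma}\label{LEM:Domains}
Let $B$ be a multicurve and $Y$ a component of $S\setminus B$ that contains a curve. There is a component $Y'$ of $S'\setminus\phi(B)$ with $\C(Y')=\phi(\C(Y))$. If $(B,Y,c)$ is admissible, so is $(\phi(B),Y',\phi(c))$.
\end{lemma}

\begin{proof}
Two curves of $S\setminus B$ lie in the same component exactly when some curve of $S\setminus B$ crosses both. This gives $Y'$. A component has infinite type exactly when it contains infinitely many disjoint curves, so $\phi$ preserves this property too.

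Now let $(B,Y,c)$ be admissible, with $W$ the component on the other side of $c$. Then $Y'$ has finite type and contains two disjoint curves, while $W'$ has infinite type. The first assertion, applied to $B\setminus\{c\}$ and its component $Y\cup c\cup W$, shows that $Y'$ and $W'$ lie in one component of $S'\setminus\phi(B\setminus\{c\})$. Hence they lie on the two sides of $\phi(c)$.
\end{proof}

Fix an admissible triple $(B,Y,c)$ and put $c'=\phi(c)$. The next proposition is the heart of the proof.

\begin{proposition}\label{PROP:Arcs}
There is an isomorphism $\A(Y,c)\to\A(Y',c')$, also denoted by $\phi$, such that $\phi(\alpha)^\perp=\phi(\alpha^\perp)$ for every arc $\alpha$.
\end{proposition}

\begin{proof}
Let $X$ be the set of curves of $S$ that cross $c$ and miss the rest of $B$. A geodesic $\gamma\in X$ meets $Y$ in a nonempty set $\pi(\gamma)$ of arcs. Since geodesics form no bigons,
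\begin{equation}\label{EQ:Perp}
\gamma^\perp=\bigcap_{\alpha\in\pi(\gamma)}\alpha^\perp .
\end{equation}

\emph{Claim. If the arcs $\alpha$ and $\beta$ miss each other, possibly with $\alpha=\beta$, then there are $\gamma,\delta\in X$ that miss each other and satisfy $\pi(\gamma)=\{\alpha\}$ and $\pi(\delta)=\{\beta\}$.}

Thicken disjoint representatives of $\alpha$ and $\beta$ to two disjoint bands. These meet $c$ in four disjoint intervals. The component $W$ on the other side of $c$ has infinite type. Joining three pairs of pants in $W$, we find a five-holed sphere with $c$ as one boundary component and with no boundary component null-homotopic in $S$. In this sphere join the two endpoints of each interval by a path going around one hole, using four disjoint paths and four different holes (Figure \ref{FIG:Closing}).

The paths close up the long sides of the two bands into disjoint simple closed curves $\gamma$ and $\delta$. None of their pieces cuts a disc off $Y$ or $W$, so they form no bigon with $c$. They are therefore essential and in minimal position with $B$, and they meet $Y$ in two copies of $\alpha$ and of $\beta$ respectively. This proves the claim.

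By (\ref{EQ:Perp}), each member of the family $\{\gamma^\perp:\gamma\in X\}$ is contained in some $\alpha^\perp$. By the claim, each $\alpha^\perp$ is a member. By Lemma \ref{LEM:Determine}(a), no $\alpha^\perp$ contains another, and $\gamma^\perp=\alpha^\perp$ forces $\pi(\gamma)=\{\alpha\}$. We conclude that:
\begin{itemize}
\item $\alpha\mapsto\alpha^\perp$ is a bijection from the arcs to the maximal members of $\{\gamma^\perp:\gamma\in X\}$;
\item $\alpha$ misses $\beta$ if and only if $\alpha^\perp=\gamma^\perp$ and $\beta^\perp=\delta^\perp$ for some $\gamma,\delta\in X$ that miss each other.
\end{itemize}
This description of $\A(Y,c)$ refers only to $B$, $c$, $\C(Y)$ and crossing in $\C(S)$. By Lemma \ref{LEM:Domains}, $\phi$ carries it to the same description of $\A(Y',c')$.
\end{proof}

\begin{figure}[!ht]
\begin{center}
\begin{tikzpicture}[scale=.9]
\draw[very thick] (-1.2,0)--(7,0) node[right]{$c$};
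\node at (-1.2,.7) {$Y$};
\node at (-1.2,-.7) {$W$};
\foreach \x/\n in {0/\gamma,2/\delta,4/\gamma,6/\delta}{
  \draw (\x-.4,.7)--(\x-.4,-.7) arc (180:360:.4)--(\x+.4,.7);
  \draw[dotted] (\x-.4,.7)--(\x-.4,1.1) (\x+.4,.7)--(\x+.4,1.1);
  \fill[gray] (\x,-.7) circle (.16);
  \node at (\x,-1.45) {$\n$};
}
\end{tikzpicture}
\end{center}
\caption{Closing up two bands. The order of their ends along $c$ does not matter.}
\label{FIG:Closing}
\end{figure}

\begin{lemma}\label{LEM:Triangles}
Three distinct disjoint arcs are the sides of a triangle if and only if no curve of $Y$ crosses exactly one of them. Hence $\phi$ and $\phi^{-1}$ preserve the triples of arcs that bound triangles.
\end{lemma}

\begin{proof}
A curve in minimal position that enters a triangle through one side leaves it through another.

Conversely, suppose that no curve crosses exactly one of the arcs. Cut $Y$ along all three, and let $\alpha$ be one of them. If the same region lies on both sides of $\alpha$, there is a simple closed curve that meets $\alpha$ once and avoids the other two arcs. If two different regions do, and neither is a disc, join a nontrivial loop in one to a nontrivial loop in the other. This gives a simple closed curve that meets $\alpha$ twice, without bigons, and avoids the other two arcs. In both cases the curve is essential, because a trivial or peripheral loop crosses all arcs or none. This contradicts the hypothesis.

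So each of the three arcs occurs exactly once as a side of some disc region. A disc region has at least three sides, and there are six sides in all. Two disc regions would thus make up all of $Y$ and give $\chi(Y)=-1$. Hence there is just one, and it is a triangle whose sides are the three arcs. The last assertion follows from Proposition \ref{PROP:Arcs}.
\end{proof}

\section{Proof of Theorem \ref{THM:Main}}\label{SEC:Proof}

We first realise $\phi$ on one finite-type piece.

\begin{theorem}\label{THM:Local}
For every admissible triple $(B,Y,c)$ there is a homeomorphism $h:Y\to Y'$ with $h(x)=\phi(x)$ for all $x\in\C(Y)$.
\end{theorem}

\begin{proof}
Let $T$ be a triangulation of $Y$. By Proposition \ref{PROP:Arcs}, $\phi(T)$ is a triangulation of $Y'$, and $\phi(e^*)=\phi(e)^*$ for $e\in T$. By Lemma \ref{LEM:Triangles}, $\phi$ matches the triangles of $T$ with those of $\phi(T)$. It also matches the monogons, whose sides are the arcs that lie on only one triangle.

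Orient $Y$ and $Y'$, and call a triangle of $T$ \emph{positive} if $\phi$ preserves the cyclic order of its sides. Consider adjacent triangles with sides $(e,a_1,a_2)$ and $(e,a_3,a_4)$, listed anticlockwise. After $e$ is flipped, $a_2$, $a_3$ and $e^*$ bound a triangle, so their images do too. If just one of the two original triangles were positive, the triangles created by flipping $\phi(e)$ would have sides
\[
\{\phi(a_2),\phi(a_4),\phi(e^*)\}\qquad\text{and}\qquad\{\phi(a_1),\phi(a_3),\phi(e^*)\}.
\]
Then $a_3=a_4$ or $a_2=a_1$, which is impossible because triangles have no repeated sides. The union of the triangles is connected, so after reversing the orientation of $Y'$ if necessary, all of them are positive.

Map each triangle to its partner by an orientation-preserving homeomorphism that matches sides according to $\phi$. Adjacent triangles induce opposite directions on a common side, in $Y$ as in $Y'$, so these maps can be chosen to agree there. Extending over the monogons gives a homeomorphism $h:Y\to Y'$ that agrees with $\phi$ on $T$.

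The automorphism $h^{-1}\phi$ of $\A(Y,c)$ fixes each arc of $T$. An automorphism that fixes each arc of a triangulation also fixes each $e^*$, so $h^{-1}\phi$ fixes all arcs by Lemma \ref{LEM:Flips}. For $x\in\C(Y)$, the curves $h(x)$ and $\phi(x)$ therefore miss the same arcs of $Y'$. They are equal by Lemma \ref{LEM:Determine}(b).
\end{proof}

It remains to pass to the limit. Exhaust $S$ by finite connected unions $\overline{Y}_n$ of pairs of pants from the fixed decomposition, with interiors $Y_n$, so that $\overline{Y}_n\subset Y_{n+1}$ and $Y_1$ contains two disjoint curves. Put $B_n=\partial\overline{Y}_n$. One of the finitely many components of $S\setminus B_n$ has infinite type, and it borders $Y_n$ along some $c_n\in B_n$. Thus $(B_n,Y_n,c_n)$ is admissible, and Theorem \ref{THM:Local} gives homeomorphisms $h_n:Y_n\to Y_n'$.

\emph{The $Y'_n$ exhaust $S'$.} The curves of $B_{n+1}$ miss $B_n$ and do not belong to $B_n\cup\C(Y_n)$. Their images therefore avoid the closure $\overline{Y'_n}$. Since $\C(Y'_n)\subset\C(Y'_{n+1})$, it follows that $\overline{Y'_n}\subset Y'_{n+1}$. Next let $Q$ be a pair of pants in the decomposition of $S'$. For large $n$ its geodesic cuffs belong to $\phi(\C(Y_n))=\C(Y'_n)$, so they are disjoint from $\phi(B_n)$. The interior of $Q$ contains no simple closed geodesic, so all of $Q$ is disjoint from $\phi(B_n)$, and $Q\subset Y'_n$.

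\emph{The homeomorphisms fit together.} Since $B_n\subset\C(Y_{n+1})$, we can isotope $h_{n+1}$ so that it takes each geodesic of $B_n$ to its image under $\phi$. It then takes $Y_n$ to the component of $Y'_{n+1}\setminus\phi(B_n)$ that contains the curves $\phi(\C(Y_n))$, namely $Y'_n$. So it restricts to a homeomorphism
\[
f_n:\overline{Y}_n\to\overline{Y'_n}
\]
that induces $\phi$ on $\C(Y_n)\cup B_n$.

In the same way, $f_{n+1}$ can be isotoped to take $\overline{Y}_n$ onto $\overline{Y'_n}$. The homeomorphism $f_n^{-1}f_{n+1}$ of $\overline{Y}_n$ then preserves $c_n$ and fixes every curve of $Y_n$. By Lemma \ref{LEM:Determine}(c) it is isotopic to the identity, where the isotopy may rotate the boundary circles. Extending this isotopy over a collar of $B_n$, we arrange that $f_{n+1}=f_n$ on $\overline{Y}_n$.

Do this for $n=1,2,\dots$ in turn, changing only $f_{n+1}$ at step $n$. The union of the $f_n$ is a homeomorphism $h:S\to S'$. Every curve of $S$ lies in some $Y_n$, so $h$ induces $\phi$. \qed

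\end{document}
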